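# Grothendieck groups of finite-dimensional $p$-dg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Grothendieck group of an arbitrary split finite-dimensional $p$-dg algebra when $p$ is large compared with its top degree and its Loewy length. It is the sum of a free module over the cyclotomic integers and a torsion group, which we read off from the cocenter of a deformation of the algebra. The bound on the degree is optimal.

*Mathematics Subject Classification 2020.* Primary: 16E20, 18N25; Secondary: 16W25, 18G80.

## Introduction

Let $k$ be a field of characteristic $p>0$. A $p$-dg algebra is a graded $k$-algebra $A$ with a derivation $\partial$ such that $\partial^p=0$. We give $\partial$ degree one (see Remark 4.5 for degree two). The invariant that interests us is the Grothendieck group $K_0(A,\partial)$ of the compact derived category. It is a module over
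$$\mathbb O_p=\mathbb Z[q]/(1+q+\dots+q^{p-1}).$$
When $A$ is finite-dimensional, forgetting the differential gives a map
$$f\colon K_0(A,\partial)\longrightarrow K_0^{\rm gr}(A)\otimes_{\mathbb Z[q^{\pm1}]}\mathbb O_p ,$$
where $K_0^{\rm gr}(A)$ is the Grothendieck group of graded projective modules.

### Categorification

Khovanov proposed $p$-dg algebras as a tool for categorification at roots of unity [Kh], and Qi developed their derived categories [Q1]. Computing $K_0(A,\partial)$ is a basic problem of this theory, since it decides what a $p$-dg algebra categorifies.

The map $f$ is an isomorphism for smooth artinian algebras with $\partial=0$ [KQ, Proposition 2.39]. The same was asserted for all positive $p$-dg algebras in [EQ, Corollary 2.18], and that statement entered later work (see [KQS, Theorem 3.9]). Qi recently showed that it needs an additional hypothesis, a gap in the grading [Q2]. For each $r$ with $2r\le p$ he gives a compact module of rank $r$ whose class is not a multiple of $[A]$, and he detects this with a higher trace. These examples show that extra classes exist, and leave the problem of determining the group. For related phenomena over ordinary dg algebras see [Go].

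### What this paper does

We solve this problem for every finite-dimensional $p$-dg algebra once $p$ is large. No positivity or smoothness is assumed. Deform the product of $A$ by
$$a*b=\sum_{s\ge0}\binom{-i}{s}\,a\,\partial^s(b),\qquad a\in A_i,\ b\in A,$$
and define the *twisted cocenter*
$$C(A)=A\Big/\Big(\operatorname{span}\{a*b-b*a\}+\sum_{s\ge0}\partial^s(A_{\le0})\Big).$$
Let $J$ be the radical of $A$, and suppose that $A/J$ is a product of matrix algebras over $k$. Let $t\geq 1$ be such that $A_j=0$ for $j>t$. Our main result, Theorem 3.9, says that if $p\ge3t$ and $J^{p-1}=0$, then
$$K_0(A,\partial)\;\cong\;\big(K_0^{\rm gr}(A)\otimes\mathbb O_p\big)\oplus C(A).$$
For a graded ring with derivation that is free of finite rank over $\mathbb Z$, and $k$ algebraically closed, this covers all but finitely many primes. In this range we obtain that:

1. the map $f$ is an isomorphism if and only if $C(A)=0$,
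2. this is the case when $A$ has finite global dimension, whatever the differential, and
3. over a positive algebra, a compact module is equivalent to a finite cell module if and only if an explicit class in $C(A)$ vanishes.

For every $p\ge5$ the formula fails at the first value of $t$ with $3t>p$.

In Section 1 we collect the facts we need. In Section 2 we identify the compact modules and interpret $C(A)$ through differential operators. In Section 3 we write compact modules as quotients of lattices and prove the theorem. Our invariant is a logarithmic determinant, in the spirit of Almkvist's characteristic polynomials [Al], the localization sequence [Ba] and Qi's traces [Q2]. The main point is to prove that it is a complete invariant. Section 4 contains the applications and the optimality of the bound.

### Loose ends and speculations

We do not compute $K_0(A,\partial)$ for $p<3t$, or for infinite-dimensional algebras. Proposition 4.6 shows that a cubic trace appears as soon as $p<3t$. We expect it to be the first of a series of contributions from higher cyclic homology, but we have no proof of this.

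## 1. Reminders

All modules are graded left modules and all morphisms have degree zero. We put $M\langle1\rangle_n=M_{n-1}$ and $q[M]=[M\langle1\rangle]$. Throughout, $(A,\partial)$ is a finite-dimensional $p$-dg algebra with radical $J$, and $t\ge1$ is an integer, such that
$$A/J\ \text{is a product of matrix algebras over }k,\qquad J^{p-1}=0,\qquad A_{>t}=0,\qquad 2t<p. \tag{1}$$
In particular $p$ is odd. The stronger inequality $3t\le p$ is first used in Lemma 3.7.

### 1.1. $p$-dg modules

Let $B=A[D]$ be the Ore extension with $\deg D=1$ and $Da=aD+\partial(a)$. The element $w=D^p$ is central. A *$p$-dg module* is a module over $\Lambda=B/wB$. For example $A=B/BD$ is one.

We use the following facts (see [Q1], [KQ, §2] and [EQ, §2.1]).

- The homotopy category of $p$-dg modules is triangulated, and $[2]\cong\langle-p\rangle$. Up to isomorphism, its triangles are those coming from short exact sequences that split over $A$.
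- The functor to the derived category is fully faithful on the thick subcategory generated by the modules $A\langle n\rangle$. The compact derived category $\mathcal D^c(A)$ is the thick subcategory of the derived category generated by these modules.

Let $\mathcal N$ be the exact category of $p$-dg modules that are finitely generated and projective over $A$. It is a Frobenius category, whose projective objects are the finitely generated projective $\Lambda$-modules. Its stable category $\underline{\mathcal N}$ is its image in the homotopy category. Endomorphism algebras in $\mathcal N$ are finite-dimensional, so idempotents lift and $\underline{\mathcal N}$ is idempotent complete.

### 1.2. Traces and logarithms

An endomorphism of a finitely generated projective module over a ring $R$ has a Hattori–Stallings trace in $R/[R,R]$. The trace vanishes on commutators and is additive on short exact sequences.

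Let $N$ be a non-unital $k$-algebra with $N^p=0$. The truncated series $\exp$ and $\log$ are inverse bijections between $N$ and the group $1+N$. By the Lazard correspondence [Laz] they induce an isomorphism of abelian groups
$$N/[N,N]\cong(1+N)^{\rm ab}. \tag{2}$$

## 2. Compact modules and the twisted cocenter

### 2.1. Compact modules

**Proposition 2.1.** *The functor $\underline{\mathcal N}\to\mathcal D^c(A)$ is well defined and is an equivalence. Hence $K_0(A,\partial)$ is the quotient of $K_0(\mathcal N)$ by the classes of projective $\Lambda$-modules.*

*Proof.* Let $\mathcal P\subset\underline{\mathcal N}$ be the thick subcategory generated by the $A\langle n\rangle$. By §1.1 it suffices to show that $\mathcal P=\underline{\mathcal N}$.

For $M\in\mathcal N$, equip $A\otimes_kM$ with the differential $\partial\otimes1+1\otimes D$. Filtering $M$ by degree shows that $A\otimes M\in\mathcal P$. Multiplication gives an exact sequence in $\mathcal N$,
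$$0\to\Omega M\to A\otimes M\to M\to0 .$$
Iterating the connecting morphisms, we get for every $m$ a morphism
$$M\to(\Omega^{2m}M)[2m]\cong(\Omega^{2m}M)\langle-mp\rangle$$
whose cone is in $\mathcal P$.

If $M$ lives in degrees at most $b$, then $\Omega M$ lives in degrees at most $b+t$. The module on the right therefore lives in degrees at most $b-m(p-2t)$. For large $m$ it has no degree in common with $M$, so the morphism is zero. Then $M[1]$ is a summand of its cone, and $M\in\mathcal P$. ∎

### 2.2. The twisted cocenter

Put $\widehat B=B[w^{-1}]$. Here $D$ is invertible, and for all $n\in\mathbb Z$
$$D^na=\sum_{s\ge0}\binom ns\partial^s(a)D^{n-s}. \tag{3}$$
The degree zero part of $\widehat B$ is the finite-dimensional algebra
$$R=\widehat B_0=\bigoplus_jA_jD^{-j}.$$
By (3), the map sending $a\in A_j$ to $aD^{-j}$ is an isomorphism $(A,*)\cong R$.

Since $D$ is a unit of degree one, $E\mapsto E_0$ is an equivalence from graded $\widehat B$-modules to ungraded $R$-modules. An endomorphism of a finitely generated projective $\widehat B$-module thus has a trace in $R/[R,R]$.

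**Lemma 2.2.** *We have*
$$C(A)=R\Big/\Big([R,R]+\sum_{m\in\mathbb Z}D^{-m}B_0D^m\Big).$$
*Equivalently, $C(A)$ is the quotient of $R/[R,R]$ by the traces of the endomorphisms that are obtained by inverting $w$ from endomorphisms of finitely generated projective $B$-modules.*

*Proof.* The subalgebra $B_0$ corresponds to $A_{\le0}$. By (3), conjugation by $D$ corresponds to $1+\partial$. The sum of the spaces $(1+\partial)^m(A_{\le0})$ equals the sum of the spaces $\partial^s(A_{\le0})$, which gives the first claim.

For the second it is enough to consider the modules $B\langle m\rangle\cong BD^m\subset\widehat B$. Their endomorphisms are the right multiplications by elements of $D^{-m}B_0D^m$. ∎

### 2.3. Reduction to basic algebras

**Lemma 2.3.** *We have $\partial(J)\subset J$.*

*Proof.* The subspace $I=J+\partial(J)$ is an ideal. For $x_1,\dots,x_{p-1}\in J$,
$$0=\partial^{p-1}(x_1\cdots x_{p-1})\equiv(p-1)!\,\partial(x_1)\cdots\partial(x_{p-1})\pmod J .$$
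Thus $I^{p-1}\subset J$. So $I$ is nilpotent and equals $J$. ∎

Choose orthogonal primitive idempotents $e_1,\dots,e_r\in A_0$ such that the $Ae_i$ represent the indecomposable projectives up to isomorphism and shift. Put $e=\sum_{i\ge1} e_i$ and $e_0=1-e$. The element
$$D'=\sum_{i=0}^re_iDe_i=D+\sum_{i=0}^re_i\partial(e_i)$$
commutes with every $e_i$. By Jacobson's formula for the $p$-th power of a sum, $D'^{\,p}-D^p$ lies in $A$. It has degree $p>t$, so it vanishes.

Hence $eBe=(eAe)[eD']$ and $ew=(eD')^p$. The Morita equivalence $M\mapsto eM$ identifies $\mathcal N$ with the corresponding category for the $p$-dg algebra $(eAe,[eD',-])$, which again satisfies (1). It commutes with inverting $w$. By the second description in Lemma 2.2 it also identifies the twisted cocenters.

In Section 3 we therefore assume that
$$A=S\oplus J,\qquad S=ke_1\oplus\dots\oplus ke_r,\qquad\partial(S)=0 .$$
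Then $JB=BJ$ is an ideal and $B/JB=S[D]$. We also have $R=S\oplus N$, where $N=\bigoplus_jJ_jD^{-j}$ satisfies $N^{p-1}=0$.

Each $Ae_i=Be_i/BDe_i$ is a $p$-dg module. Let $K^{\rm cell}\subset K_0(\mathcal N)$ be the span of the classes $[Ae_i\langle n\rangle]$, and put
$$\widetilde K=K_0(\mathcal N)/K^{\rm cell}.$$
Forgetting $D$ maps $K^{\rm cell}$ isomorphically onto $K_0^{\rm gr}(A)$, so $K^{\rm cell}$ is a direct summand. The indecomposable projective $\Lambda$-modules are the $\Lambda e_i\langle n\rangle$, and $[\Lambda e_i]=(1+q+\dots+q^{p-1})[Ae_i]$. Proposition 2.1 now gives
$$K_0(A,\partial)\cong\big(K_0^{\rm gr}(A)\otimes\mathbb O_p\big)\oplus\widetilde K, \tag{4}$$
where the first projection is $f$. It remains to compute $\widetilde K$.

## 3. The Grothendieck group of $(A,\partial)$

### 3.1. Frames and lattices

Let $E$ be a finitely generated projective $\widehat B$-module.

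**Definition 3.1.** A *frame* of $E$ is an $S$-submodule $X\subset E_0$ complementary to $NE_0$. A *lattice* in $E$ is a $B$-submodule $F$ with $F[w^{-1}]=E$ that is isomorphic to a finite sum of modules $Be_i\langle n\rangle$.

For any frame, Nakayama's lemma and projectivity give $E=\widehat B\otimes_SX$. A decomposition $X=\bigoplus_{n\in\mathbb Z}X^n$ into $S$-submodules gives a lattice
$$F=\bigoplus_nBD^nX^n, \tag{5}$$
and we then say that $X$ is *adapted* to $F$. Every lattice has this form: take for $X^n$ the span of the elements $D^{-n}v$, where $v$ runs over the generators of the summands $Be_i\langle n\rangle$.

A pair of lattices $(F,F')$ is *admissible* if $wF\subset F'\subset F$.

**Lemma 3.2.** *Up to isomorphism, the objects of $\mathcal N$ are the quotients $F/F'$ of admissible pairs.*

*Proof.* For $M\in\mathcal N$ consider
$$0\to B\otimes_AM\langle1\rangle\to B\otimes_AM\to M\to0, \tag{6}$$
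where the first map is $b\otimes m\mapsto bD\otimes m-b\otimes Dm$. This map is well defined by the Leibniz rule. The sequence is exact because $B\otimes_AM=\bigoplus_{s\ge0}D^s\otimes M$. Its first two terms are sums of modules $Be_i\langle n\rangle$, and they form an admissible pair since $wM=0$.

Conversely, let $(F,F')$ be admissible. Then $F/F'$ is a finite-dimensional $\Lambda$-module. Both lattices are projective over $A$, so
$$\operatorname{Tor}_1^A(S,F/F')=(F'\cap JF)/JF'.$$
If $v\in F'\cap JF$, then $wv\in JF'$. But $w$ acts injectively on the projective $S[D]$-module $F'/JF'$, so $v\in JF'$. The Tor group vanishes and $F/F'$ is projective over $A$. ∎

For an admissible pair, write $\delta(F,F')\in\widetilde K$ for the class of $F/F'$. We use two rules.

**(a)** If $wF\subset F''\subset F'\subset F$ are lattices, then $\delta(F,F'')=\delta(F,F')+\delta(F',F'')$.

**(b)** If $F=\bigoplus_iBD^{a_i}X^i$ and $F'=\bigoplus_iBD^{b_i}X^i$ for one decomposition of one frame, with $0\le b_i-a_i\le p$, then $\delta(F,F')=0$.

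The first comes from a short exact sequence in $\mathcal N$. In the second, $F/F'$ is filtered by modules $Ae_j\langle n\rangle$.

### 3.2. A logarithmic determinant

Given frames $X$ and $Y$, there is a unique automorphism $u$ of $E$ that is the identity modulo $JE$ and satisfies $u(X)=Y$. The endomorphisms of $E$ with image in $JE$ form an ideal whose $(p-1)$-st power is zero. We may therefore define
$$\ell(X,Y)=\operatorname{tr}\log u\ \in C(A).$$
By (2), we have $\ell(X,Z)=\ell(X,Y)+\ell(Y,Z)$. Moreover $\ell$ is invariant under isomorphisms of triples $(E,X,Y)$ and additive under direct sums.

**Lemma 3.3.** *If $X$ and $Y$ are adapted to the same lattice $F$, then $\ell(X,Y)=0$.*

*Proof.* In the notation of (5), put $U=\bigoplus_nS[D]D^nX^n$, and define $V$ from $Y$ in the same way. These are $S[D]$-submodules complementary to $JF$, and
$$F=B\otimes_{S[D]}U=B\otimes_{S[D]}V.$$
The isomorphism $U\cong F/JF\cong V$ thus extends to an automorphism $g$ of $F$ that is the identity modulo $JF$.

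The extension of $g$ to $E$ sends $X=U[D^{-1}]_0$ onto $Y=V[D^{-1}]_0$, so it is $u$. Then $\log u$ comes from the endomorphism $\log g$ of $F$, and Lemma 2.2 applies. ∎

For two lattices we can now set $\ell(F,F')=\ell(X,Y)$, with $X$ adapted to $F$ and $Y$ adapted to $F'$.

**Proposition 3.4.** *The rule $\chi(F/F')=\ell(F,F')$ defines a homomorphism $\chi\colon\widetilde K\to C(A)$. It intertwines $q$ with conjugation $c\mapsto D^{-1}cD$.*

*Proof.* Let $\pi\colon F\to M$ and $\rho\colon G\to M$ be the quotient maps of two admissible pairs $(F,F')$ and $(G,G')$. Let $H$ be the kernel of $\pi+\rho\colon F\oplus G\to M$. Choose $h\colon G\to F$ with $\pi h=\rho$. The automorphism $(x,y)\mapsto(x-h(y),y)$ of $F\oplus G$ carries $F'\oplus G$ onto $H$. So $H$ is a lattice and
$$\ell(F\oplus G,H)=\ell(F\oplus G,F'\oplus G)=\ell(F,F').$$
By symmetry this also equals $\ell(G,G')$. Hence $\chi(M)$ depends only on $M$.

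Now let $0\to M_1\to M_2\to M_3\to0$ be exact in $\mathcal N$, and let $(F_i,F_i')$ be the pairs given by (6). The $F_i$ form a short exact sequence, as do the $F_i'$, and both sequences split over $B$. We can thus choose adapted frames with $X_1\subset X_2$ and $Y_1\subset Y_2$, such that $X_2$ and $Y_2$ map onto $X_3$ and $Y_3$. The automorphism $u_2$ then restricts to $u_1$ and induces $u_3$. Additivity of traces gives $\chi(M_2)=\chi(M_1)+\chi(M_3)$.

The lattices $Be_i\langle n\rangle$ and $BDe_i\langle n\rangle$ have a common adapted frame, so $\chi$ vanishes on $K^{\rm cell}$. Finally, shifting by $\langle1\rangle$ replaces the frames $X,Y$ by $D^{-1}X,D^{-1}Y$. This conjugates the matrix of $u$ as stated. ∎

### 3.3. Straightening a pair of lattices

For a frame $X$, let $L_X(n)=BD^nX$. This lattice is generated in the single degree $n$, and $wL_X(n)=L_X(n+p)$.

The bound on the degrees of $A$ enters as follows. For any two frames,
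$$L_Y(n)\subset L_X(m)\qquad\text{whenever }n\ge m+t. \tag{7}$$
Indeed $Y\subset RX$, so $D^nY\subset\widehat B_{n-m}D^mX$. The space $\widehat B_s=\bigoplus_{j\le t}A_jD^{s-j}$ is contained in $B$ for $s\ge t$.

By (7), the pair $(L_X(m),L_Y(n))$ is admissible when $t\le n-m\le p-t$.

**Lemma 3.5.** *In the range $t\le n-m\le p-t$, the class*
$$\Phi(X,Y)=\delta\big(L_X(m),L_Y(n)\big)$$
*does not depend on $m$ and $n$.*

*Proof.* By (a) and (b), the class is unchanged when $m$ or $n$ moves by one and the pair $(m,n)$ stays in the range. Since $p-2t\ge1$, such moves connect any two pairs in the range. ∎

**Proposition 3.6.** *Let $(F,F')$ be admissible, with adapted frames $X$ and $Y$. Then $\delta(F,F')=\Phi(X,Y)$.*

*Proof.* Write both lattices as in (5). For $m\in\mathbb Z$ define the lattices
$$F(m)=F+L_X(m)=\bigoplus_nBD^{\min(n,m)}X^n,$$
$$F'(m)=F'+L_Y(m+t)=\bigoplus_nBD^{\min(n,m+t)}Y^n .$$
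By (7) we have $F'(m)\subset F(m)$. Since $p-1\ge2t$, (7) also gives
$$wF(m-1)=wF+L_X(m-1+p)\subset F'+L_Y(m+t)=F'(m).$$
So $(F(m-1),F'(m))$ is admissible, and both $F(m)$ and $F'(m-1)$ lie between its two members. Apply (a) with each of these intermediate lattices. The classes $\delta(F(m-1),F(m))$ and $\delta(F'(m-1),F'(m))$ vanish by (b), and we get
$$\delta\big(F(m),F'(m)\big)=\delta\big(F(m-1),F'(m)\big)=\delta\big(F(m-1),F'(m-1)\big).$$
Thus $\delta(F(m),F'(m))$ is independent of $m$. For $m\gg0$ the pair is $(F,F')$, and for $m\ll0$ it is $(L_X(m),L_Y(m+t))$. ∎

### 3.4. The main theorem

To construct an inverse of $\chi$ we need two lemmas.

**Lemma 3.7.** *If $3t\le p$, then $\Phi(X,Z)=\Phi(X,Y)+\Phi(Y,Z)$ for all frames $X,Y,Z$ of $E$.*

*Proof.* Consider $L_X(0)\supset L_Y(t)\supset L_Z(2t)$. Since $2t\le p-t$, the outer pair is admissible and has class $\Phi(X,Z)$. Apply (a). ∎

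**Lemma 3.8.** *If $3t\le p$, there is a homomorphism $\psi\colon C(A)\to\widetilde K$ with $\Phi(X,Y)=\psi(\ell(X,Y))$ for all $E$, $X$ and $Y$.*

*Proof.* The class $\Phi$ is invariant under isomorphisms of triples, is additive under direct sums, and vanishes when $X=Y$. After adding a triple $(\widehat B\otimes_SZ,Z,Z)$ we may assume that $X$ is free over $S$. Then $E=\widehat B^{\,n}$, $X=S^n$ and $Y=Xu$, with $u$ in the group $G_n=1+\operatorname{Mat}_n(N)$.

Put $\Phi_n(u)=\Phi(X,Xu)$. By Lemma 3.7,
$$\Phi_n(uv)=\Phi(X,Xv)+\Phi(Xv,Xuv)=\Phi_n(v)+\Phi_n(u).$$
So $\Phi_n$ is a homomorphism. It is invariant under conjugation by $GL_n(S)$, because this group preserves $X$.

Suppose that $y\in\operatorname{Mat}_n(N)$ is conjugate to $-y$ under $GL_n(S)$. Then $\Phi_n(\exp y)$ is killed by $2$. It is also killed by $p$, since $(\exp y)^p=1$. As $p$ is odd,
$$\Phi_n(\exp y)=0. \tag{8}$$

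Define $\psi(x)=\Phi_1(\exp x)$ for $x\in N$. By (2), $\psi$ is additive and vanishes on $[N,N]$. By (8) it vanishes on $e_iNe_j$ for $i\ne j$, using conjugation by $1-2e_i$. Extend $\psi$ to $R=S\oplus N$ by zero on $S$. It then vanishes on
$$[R,R]=[N,N]+\sum_{i\ne j}e_iNe_j .$$

Next let $x\in N\cap D^{-m}B_0D^m$, and take the frames $X=S$ and $Y=S\exp x$ of $\widehat B$. Since $\exp(D^mxD^{-m})$ is a unit of $B$,
$$L_Y(m)=B\exp(D^mxD^{-m})D^m=L_X(m).$$
Hence $\psi(x)=\delta(L_Y(m),L_Y(m+t))=0$ by (b). The algebra $D^{-m}B_0D^m$ contains $S$, so $\psi$ vanishes on all of it. By Lemma 2.2, $\psi$ descends to $C(A)$.

It remains to compare the homomorphisms $\Phi_n$ and $\psi\circ\operatorname{tr}\log$ on $G_n$. By Gaussian elimination, $G_n$ is generated by diagonal matrices and by matrices $1+y=\exp y$, where $y$ has a single nonzero entry and that entry is off the diagonal. The two homomorphisms agree on diagonal matrices, by additivity under direct sums. They both vanish on the other generators, by (8) and because $\operatorname{tr}y=0$. ∎

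**Theorem 3.9.** *Let $(A,\partial)$ be a finite-dimensional $p$-dg algebra such that $A/J$ is a product of matrix algebras over $k$ and $J^{p-1}=0$. Suppose that $A_{>t}=0$ for an integer $t$ with $1\le t\le p/3$. Then*
$$(f,\chi)\colon K_0(A,\partial)\longrightarrow\big(K_0^{\rm gr}(A)\otimes_{\mathbb Z[q^{\pm1}]}\mathbb O_p\big)\oplus C(A)$$
*is an isomorphism of $\mathbb O_p$-modules, where $q$ acts on $C(A)$ by $(1+\partial)^{-1}$. In particular, $C(A)$ is isomorphic to the torsion subgroup of $K_0(A,\partial)$.*

*Proof.* By §2.3 and (4), we must show that $\chi\colon\widetilde K\to C(A)$ is bijective. By Lemma 3.2, the group $\widetilde K$ is generated by the classes $\delta(F,F')$. Proposition 3.6 and Lemma 3.8 give
$$\delta(F,F')=\Phi(X,Y)=\psi\big(\chi(F/F')\big).$$
So $\psi\chi$ is the identity and $\chi$ is injective.

Every element of $C(A)$ is represented by some $x\in N$. For the frames $X=S$ and $Y=S\exp x$ we have $\chi(L_X(0)/L_Y(t))=\ell(X,Y)=x$. So $\chi$ is surjective.

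The action of $q$ is the one induced on traces by the grading shift, as in Proposition 3.4. This description is Morita invariant, and (3) identifies it with $(1+\partial)^{-1}$. Finally, the first summand is a free abelian group and $C(A)$ is killed by $p$. ∎

## 4. Consequences and examples

### 4.1. When is the Grothendieck group the expected one?

**Corollary 4.1.** *Under the hypotheses of Theorem 3.9,*
$$\dim_kC(A)\le\sum_{j>0}\dim_k\big(A/[A,A]\big)_j,$$
*with equality when $\partial=0$. If $A$ has finite global dimension, then $f$ is an isomorphism.*

*Proof.* Choose homogeneous elements lifting a basis of $A/[A,A]$. For homogeneous $a$ and $b$, the element $a*b-b*a$ equals $ab-ba$ plus terms of higher degree. By descending induction on the degree, the chosen elements span $A$ modulo $*$-commutators. Those of degree at most zero vanish in $C(A)$. This proves the inequality, and the case $\partial=0$ is immediate.

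By Lenzing's theorem [Le], every nilpotent element of a finite-dimensional algebra of finite global dimension lies in $[A,A]$. Homogeneous elements of positive degree are nilpotent, so $C(A)=0$ in this case. ∎

Following [EQ], call $A$ *positive* if $A_{<0}=0$, the algebra $A_0$ is semisimple, and $\partial(A_0)=0$. A *finite cell module* is then a $p$-dg module with a finite filtration by modules $Ae_i\langle n\rangle$.

**Corollary 4.2.** *Let $A$ be finite-dimensional and positive, with $A_0$ split and $A_{>t}=0$ for some $1\le t\le p/3$. A compact module $M$ is isomorphic in $\mathcal D^c(A)$ to a finite cell module if and only if $\chi(M)=0$. Moreover $C(A)$ surjects onto $A_1/[A_0,A_1]$.*

*Proof.* Here $J^{t+1}=0$ and $t+1\le p-1$, so Theorem 3.9 applies. In §2.3 we have $D'=D$. The objects isomorphic to finite cell modules form a dense triangulated subcategory of $\mathcal D^c(A)$, and their classes generate $\ker\chi$. By Thomason's theorem [Th, Theorem 2.1], an object lies in a dense triangulated subcategory exactly when its class lies in the subgroup generated by that subcategory. This proves the first claim.

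For the second, the degree one component of each relation defining $C(A)$ lies in $[A_0,A_1]$. ∎

### 4.2. Cyclotomic nilHecke algebras

Let $\mathrm{NH}_n^l$ be the cyclotomic nilHecke algebra with the differential of [KQ, KQS], graded so that dots have degree one. It is a graded matrix algebra of size $n!$ over its center
$$H=k[x_1,\dots,x_n]^{\mathfrak S_n}/(h_{l-n+1},\dots,h_l),$$
which is the cohomology of the Grassmannian of $n$-planes in $\mathbb C^l$ [La, §5]. Its top degree is $t=n(l-n)+\binom n2$. The differential acts on $H$ by $\sum_ix_i^2\,\partial/\partial x_i$.

**Corollary 4.3.** *Let $0<n<l$ and $p\ge3t$. Then $K_0(\mathrm{NH}_n^l,\partial)\cong\mathbb O_p\oplus C(H)$, and $C(H)\ne0$. For $n=1$ this group is $\mathbb O_p\oplus k^{\,l-1}$.*

*Proof.* The radical consists of the matrices over $H_{>0}$, so $J^{t+1}=0$ and Theorem 3.9 applies. The reduction of §2.3 produces $H$ with its given differential, because inner derivations vanish on the center. By Corollary 4.2, $C(H)$ surjects onto $H_1=k$.

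For $n=1$ we have $H=k[x]/(x^l)$. The algebra $(H,*)$ is generated by $x$, so it is commutative, and $C(H)=H_{>0}$. ∎

**Example 4.4.** The deformation of the product affects the answer. Take $n=2$, $l=4$ and $p\ge17$. Then $H_{>0}$ has the Schur basis $s_1,s_2,s_{11},s_{21},s_{22}$, and
$$\partial s_1=s_2-s_{11},\qquad\partial s_2=-s_{21},\qquad\partial s_{11}=s_{21}.$$
We find
$$s_1*s_2=s_{21}+s_{22},\qquad s_2*s_1=s_{21}-2s_{22}.$$
For degree reasons every $*$-commutator is a multiple of $s_{22}$. Thus $K_0(\mathrm{NH}_2^4,\partial)\cong\mathbb O_p\oplus k^4$, whereas the zero differential gives $\mathbb O_p\oplus k^5$.

**Remark 4.5.** Suppose that $\partial$ has degree two, as in [KQ, EQ, KQS]. Define an algebra with a differential of degree one by
$$\widetilde A_j=\begin{pmatrix}A_{2j}&A_{2j-1}\\A_{2j+1}&A_{2j}\end{pmatrix}.$$
Setting $\widetilde M_j=M_{2j}\oplus M_{2j+1}$ identifies the $p$-dg modules over $A$ and over $\widetilde A$, as well as their derived categories. Theorem 3.9 therefore applies in this convention, with $t=\max(1,\lceil\tau/2\rceil)$ for $\tau$ the top degree of $A$. If $A$ is evenly graded, then $\widetilde A$ is a product of two copies of $A$ with halved degrees, and the answer is doubled.

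### 4.3. The bound is optimal

For every prime $p\ge5$, the integer $t=\lfloor p/3\rfloor+1$ satisfies $p/3<t<p/2$.

**Proposition 4.6.** *Let $p/3<t<p/2$, and let $A=k[x]/(x^2)$ with $\deg x=t$ and $\partial=0$. Then $(f,\chi)$ is not injective. For $k=\mathbb F_p$, the groups $K_0(A,\partial)$ and $\mathbb O_p\oplus C(A)$ are not isomorphic.*

*Proof.* The hypotheses (1) hold, so (4) and Proposition 3.4 are available. We have $C(A)=kx$. We construct a second invariant.

Let $Z$ be the matrix of the differential of $M\in\mathcal N$ in a homogeneous $A$-basis. Write $\varphi=D-Z=\varphi_0+x\varphi_1$, with $\varphi_0$ and $\varphi_1$ matrices over $k[D]$. Since $\varphi^p=w$, the matrix
$$w\varphi^{-1}=w\varphi_0^{-1}-x\,w\varphi_0^{-1}\varphi_1\varphi_0^{-1}$$
is polynomial in $D$. Put $v=\varphi_0^{-1}\varphi_1$. It follows that $wv$ and $wv^2$ are polynomial. Let $\theta(M)\in k$ be the coefficient of $D^{-3t}$ in $\operatorname{tr}(v^3)$.

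We check that $\theta(M)$ is independent of the basis. Conjugation by a matrix over $k$ does not change it. For a matrix $\beta$ over $k$, multiplying $\varphi$ on the right by $1+x\beta$ keeps $w\varphi^{-1}$ polynomial and replaces $v$ by $v+\beta$. The trace changes by
$$3\operatorname{tr}(v^2\beta)+3\operatorname{tr}(v\beta^2)+\operatorname{tr}(\beta^3)\in D^{-p}k[D].$$
Since $3t>p$, the coefficient of $D^{-3t}$ is unchanged. The same argument with $\varphi_1\varphi_0^{-1}$ in place of $v$ handles multiplication on the left. Every change of basis is a composite of these operations.

Short exact sequences give block triangular matrices, so $\theta$ is additive. It vanishes on the modules $A\langle n\rangle$, and hence defines a homomorphism $\widetilde K\to k$.

For $c\in k$, let $M_c=B/(D^t-cx)$. It is free over $A$ and is killed by $D^{2t}=(D^t-cx)(D^t+cx)$, so it lies in $\mathcal N$. We have
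$$\chi(M_c)=\log(1-cxD^{-t}),$$
which is $-cx$ in $C(A)$. In the basis $1,D,\dots,D^{t-1}$ the matrix $v$ has rank at most one. The identity $D^t-cx=\det\varphi=D^t(1+x\operatorname{tr}v)$ gives $\operatorname{tr}v=-cD^{-t}$, and so $\theta(M_c)=-c^3$.

The class $2[M_1]-[M_2]-[M_0]$ is killed by $f$ and by $\chi$, while $\theta$ takes the value $6\ne0$ on it. For $k=\mathbb F_p$, the map $(\chi,\theta)\colon\widetilde K\to\mathbb F_p^2$ is therefore onto. By (4), $K_0(A,\partial)\otimes_{\mathbb Z}\mathbb F_p$ has dimension at least $p+1$, whereas $(\mathbb O_p\oplus C(A))\otimes_{\mathbb Z}\mathbb F_p$ has dimension $p$. ∎
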